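\documentclass[11pt,leqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dydx}{\,\mathrm{d}y\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[The harmonic extension of the normal]{The harmonic extension of the normal and Lyapunov functionals for the Hele-Shaw and Mullins--Sekerka equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard and Bresch proved that the $L^2$-norm of the elevation and the area of the free surface are non-increasing along the Hele-Shaw flow, in any dimension and for any values of gravity and surface tension. We give a short proof of their theorem. It rests on one observation: the harmonic extension of the mean curvature lies below the divergence of the harmonic extension of the unit normal. Only the weak maximum principle, the chain rule and the divergence theorem are used. The same argument gives an exact formula for the dissipation rate, and it applies when the area is replaced by any smooth convex functional of the gradient.
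\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The equations}
Let $\T^d$ be a flat torus of dimension $d\ge1$ and volume $|\T^d|$. A smooth function $h\colon\T^d\to\R$ determines a fluid domain and a free surface,
$$
\Omega=\{(x,y)\in\T^d\times\R\,:\,y<h(x)\},\qquad \Sigma=\{y=h(x)\}.
$$
The operators $\nabla$ and $\dv$ act on $x$ alone, unless they carry the subscript $x,y$. The upward unit normal and the mean curvature of $\Sigma$ are
\begin{equation}\label{nk}
n=(n',n_{d+1})=\frac{(-\nabla h,1)}{\sqrt{1+|\nabla h|^2}},\qquad \kappa=\dv n'.
\end{equation}
For $\zeta\in C^\infty(\T^d)$, let $\Hc(\zeta)$ be the harmonic function in $\Omega$ with square integrable gradient which equals $\zeta(x)$ at $(x,h(x))$. Vector-valued functions are extended componentwise. The Dirichlet-to-Neumann operator is
$$
G(h)\zeta=\sqrt{1+|\nabla h|^2}\;\partial_n\Hc(\zeta)\big|_{y=h}.
$$
When the fluid obeys Darcy's law, with gravity $g\ge0$ and surface tension $\mu\ge0$, the elevation $h=h(t,x)$ solves
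\begin{equation}\label{HS}
\partial_th+G(h)(gh+\mu\kappa)=0.
\end{equation}
Following \cite{AB}, we call this the \textbf{Hele-Shaw} equation when $\mu=0$ and the \textbf{Mullins--Sekerka} equation when $g=0$.

\subsection{Lyapunov functionals}
A functional of $h$ is a \emph{Lyapunov functional} if it is non-increasing along every smooth solution. Elementary energy estimates show that the $L^2$-norm has this property when $\mu=0$, and that the area
$$
A(h)=\int_{\T^d}\sqrt{1+|\nabla h|^2}\dx
$$
has it when $g=0$. Alazard and Bresch \cite{AB} discovered that both are Lyapunov functionals for all $g$ and $\mu$. The whole difficulty is to prove that
\begin{equation}\label{J}
J(h):=\int_{\T^d}\kappa\,G(h)h\dx\ge0.
\end{equation}

\subsection{Earlier work}
The proof of \eqref{J} in \cite{AB} is a study of the pressure $Q=\Hc(h)-y$. The maximum principle and Hopf's lemma give $\partial_yQ<0$ on $\Sigma$. This sign is propagated to $\Omega$, so that $|\nabla_{x,y}Q|$ is smooth. Viewing $\Sigma$ as a level set of $Q$, one then identifies $J(h)$ with the integral of $\Delta_{x,y}|\nabla_{x,y}Q|$, and a computation with the Hessian of $Q$ shows that the integrand is non-negative. Dong and Kwon \cite{DK} have carried this identity over to $\R^d$, and used it to construct global small solutions with surface tension.

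For $\mu=0$ there are other approaches. As noted in \cite{AB}, the decay of the area is implicit in the work of Antontsev, Meirmanov and Yurinsky \cite{AMY}. Alazard and Koch \cite{AK} obtain many Lyapunov functionals, among them the norms $\|\nabla h\|_{L^p}$, from an $L^1$ stability estimate for an obstacle problem.

\subsection{Main idea and plan of the paper}
We extend the normal harmonically and compare the divergence of this extension with the curvature. The pressure plays no role, and there is no non-degeneracy to establish.

The tools are known. Harmonic extensions of $n$ and $\kappa$ are familiar in the study of the free boundary Euler equations; see Shatah and Zeng \cite{SZ}. The way we get a sign at a boundary maximum is the mechanism behind the pointwise convexity inequalities for the Dirichlet-to-Neumann operator \cite{CM,AMS}, which descend from the inequality of C\'ordoba and C\'ordoba \cite{CC}. The reduction of the theorem to \eqref{J} is that of \cite{AB}. Our contribution is the comparison \eqref{key} below and its use to prove \eqref{J}.

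The results are stated in Section~\ref{S:2}, and Section~\ref{S:3} contains the complete proof. Section~\ref{S:4} gives two by-products, which the proof does not use. We do not revisit the other results of \cite{AB}, on convexity in time for small data and on lubrication models.

\section{Statements of the main results}\label{S:2}

The following statement is Theorem~2.1 in the arXiv version of \cite{AB}.

\begin{theorem}[Alazard--Bresch]\label{T1}
Let $d\ge1$ and $g,\mu\ge0$. Every smooth solution $h$ of \eqref{HS} satisfies
$$
\ddt\int_{\T^d}h^2\dx\le0\qquad\text{and}\qquad \ddt A(h)\le0.
$$
\end{theorem}

We deduce it from a pointwise inequality.

\begin{proposition}\label{P:key}
For every $h\in C^\infty(\T^d)$,
\begin{equation}\label{key}
\Hc(\kappa)\le\dv_{x,y}\Hc(n)\quad\text{in }\overline\Omega.
\end{equation}
\end{proposition}

To see why this is relevant, let $y\to-\infty$. The right-hand side of \eqref{key} tends to $0$, and Green's formula will show that the left-hand side tends to $-J(h)/|\T^d|$.

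\section{The $L^2$-norm and the area are Lyapunov functionals}\label{S:3}

\subsection{Harmonic extensions}\label{S:3.1}
Fix $h\in C^\infty(\T^d)$. We use three classical facts.

\smallskip
(a) \emph{Regularity and decay.} For smooth $\zeta$, the extension $u=\Hc(\zeta)$ exists, is unique and belongs to $C^\infty(\overline\Omega)$; see \cite[Chapter 8]{GT}. Below the level $\min h$, it is a Fourier series in the modes $e^{|k|y+ik\cdot x}$. Hence $u$ is bounded, it converges uniformly to a constant $u_\infty$ as $y\to-\infty$, and all its derivatives tend to $0$ exponentially fast.

\smallskip
(b) \emph{Weak maximum principle.} If $v\in C(\overline\Omega)$ is bounded and harmonic in $\Omega$, then $v\le\max_\Sigma v$. Indeed, for $\varepsilon>0$ the harmonic function $v+\varepsilon y$ tends to $-\infty$ with $y$, so it attains its maximum on $\Sigma$. Then let $\varepsilon\to0$.

\smallskip
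(c) \emph{The operator $G(h)$ is symmetric and non-negative}, since the divergence theorem gives
$$
\int_{\T^d}\zeta\,G(h)\eta\dx=\iint_\Omega\nabla_{x,y}\Hc(\zeta)\cdot\nabla_{x,y}\Hc(\eta)\dydx.
$$

The limit at infinite depth is given by Green's formula.

\begin{lemma}\label{L:Green}
For every $\zeta\in C^\infty(\T^d)$,
\begin{equation}\label{Green}
\int_{\T^d}\big(\zeta-h\,G(h)\zeta\big)\dx=|\T^d|\,\Hc(\zeta)_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\Hc(\zeta)$. The field $u\nabla_{x,y}y-y\nabla_{x,y}u$ is divergence free, and its upward flux through $\Sigma$ is the left-hand side of \eqref{Green}. This equals its upward flux through any level $y<\min h$, namely $\int_{\T^d}(u-y\partial_yu)\dx$. By (a), the latter tends to $|\T^d|u_\infty$ as $y\to-\infty$.
\end{proof}

\subsection{The key inequality}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Write $X=(X',X_{d+1})=\Hc(n)$ and fix $x_0\in\T^d$. The harmonic function $n(x_0)\cdot X$ is at most $1$ on $\Sigma$, hence in $\Omega$ by (b). It equals $1$ at $(x_0,h(x_0))$, so its derivative in $y$ is non-negative at that point. Since $x_0$ is arbitrary,
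\begin{equation}\label{sign}
n\cdot\partial_yX\ge0\quad\text{on }\Sigma.
\end{equation}
Next, take the divergence of the identity $n'(x)=X'(x,h(x))$. The chain rule gives $\kappa=\dv X'+\nabla h\cdot\partial_yX'$ on $\Sigma$. Therefore, on $\Sigma$,
\begin{equation}\label{chain}
\dv_{x,y}X-\kappa=\partial_yX_{d+1}-\nabla h\cdot\partial_yX'=\sqrt{1+|\nabla h|^2}\;n\cdot\partial_yX\ge0.
\end{equation}
Thus the bounded harmonic function $\Hc(\kappa)-\dv_{x,y}X$ is non-positive on $\Sigma$. By (b), it is non-positive in $\overline\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Letting $y\to-\infty$ in \eqref{key} and using (a), we get $\Hc(\kappa)_\infty\le0$. Since $\kappa$ is a divergence, its integral vanishes. So (c) and \eqref{Green} yield
\begin{equation}\label{Jlimit}
J(h)=\int_{\T^d}h\,G(h)\kappa\dx=-|\T^d|\,\Hc(\kappa)_\infty\ge0.
\end{equation}
Now let $h$ solve \eqref{HS}. Integration by parts gives $\ddt A(h)=\int_{\T^d}\kappa\,\partial_th\dx$. Multiplying the equation by $h$ and by $\kappa$, we find
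\begin{equation}\label{energy}
\begin{aligned}
\frac12\ddt\int_{\T^d}h^2\dx&=-g\int_{\T^d}h\,G(h)h\dx-\mu J(h),\\
\ddt A(h)&=-gJ(h)-\mu\int_{\T^d}\kappa\,G(h)\kappa\dx.
\end{aligned}
\end{equation}
Both right-hand sides are non-positive by (c) and \eqref{Jlimit}. \qed

\section{Two by-products of the proof}\label{S:4}

\subsection{An exact formula for the dissipation rate}
The proof in \cite{AB} also expresses $J(h)$ as the integral of a non-negative density over $\Omega$. A formula of this kind follows from \eqref{chain} as well.

\begin{proposition}\label{P:identity}
Let $h\in C^\infty(\T^d)$, and set
$$
\omega=1-G(h)h,\qquad W=\Hc\bigg(\frac{\omega}{\sqrt{1+|\nabla h|^2}}\bigg).
$$
Then $W>0$ in $\Omega$ and
\begin{equation}\label{identity}
J(h)=\iint_\Omega W\,|\nabla_{x,y}\Hc(n)|^2\dydx.
\end{equation}
In particular, $J(h)=0$ if and only if $h$ is constant.
\end{proposition}

\begin{proof}
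By (c), formula \eqref{Green} can be written as
\begin{equation}\label{omega}
\int_{\T^d}\omega\,\zeta\dx=|\T^d|\,\Hc(\zeta)_\infty.
\end{equation}
By (b), the right-hand side is non-negative whenever $\zeta\ge0$, so $\omega\ge0$. Taking $\zeta=1$ shows that $\omega\not\equiv0$. The strong maximum principle then gives $W>0$ in $\Omega$.

Let $X=\Hc(n)$ and $v=(|X|^2-1)/2$, so that $\Delta_{x,y}v=|\nabla_{x,y}X|^2$. On $\Sigma$ we have $v=0$, hence $\nabla_{x,y}v=(\partial_nv)\,n$, and \eqref{chain} becomes
$$
\dv_{x,y}X-\kappa=\sqrt{1+|\nabla h|^2}\;\partial_yv=\partial_nv.
$$
The harmonic extension of $\partial_nv$ is therefore $\dv_{x,y}X-\Hc(\kappa)$, which tends to $J(h)/|\T^d|$ by \eqref{Jlimit}. Apply \eqref{omega} with $\zeta=\partial_nv$, and then Green's formula. With $\sigma$ the surface measure, we obtain
$$
J(h)=\int_\Sigma W\,\partial_nv\,\mathrm{d}\sigma=\iint_\Omega W\,\Delta_{x,y}v\dydx.
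$$
There is no other boundary term, because $v=0$ on $\Sigma$, while $v$ and $W$ are bounded and their gradients decay at infinite depth. This proves \eqref{identity}.

Finally, $J(h)=0$ exactly when $n$ is constant. For a periodic function $h$, this means that $h$ is constant.
\end{proof}

\begin{remark}
The trace of $W$ is $-\partial_nQ$, where $Q=\Hc(h)-y$ is the pressure. Hopf's lemma, as used in \cite{AB}, shows that its minimum $m$ is positive. Then \eqref{identity}, (b) and (c) give
$$
J(h)\ge m\sum_{j=1}^{d+1}\int_{\T^d}n_j\,G(h)n_j\dx.
$$
So $J(h)$ controls half a derivative of the normal, in agreement with the control of three half-derivatives of $h$ found in \cite{AB}.
\end{remark}

\subsection{Convex functionals of the gradient}
The only property of the area that matters in Section~\ref{S:3} is the convexity of its integrand. For $\mu=0$, the next result should be compared with the Lyapunov functionals of \cite{AK}.

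\begin{proposition}
Let $F\in C^\infty(\R^d)$ be convex, and set $\kappa_F=-\dv\big(DF(\nabla h)\big)$. For every $h\in C^\infty(\T^d)$,
$$
\int_{\T^d}\kappa_F\,G(h)h\dx\ge0.
$$
Consequently, for all $g,\mu\ge0$, the integrals $\int_{\T^d}h^2\dx$ and $\int_{\T^d}F(\nabla h)\dx$ are Lyapunov functionals for the equation $\partial_th+G(h)(gh+\mu\kappa_F)=0$.
\end{proposition}

\begin{proof}
Replace the normal by
$$
N=\big(-DF(\nabla h),\;F(\nabla h)-\nabla h\cdot DF(\nabla h)\big),
$$
and let $X=\Hc(N)$. Fix $x_0\in\T^d$ and put $p=\nabla h(x_0)$. By convexity,
$$
(-p,1)\cdot N=F(\nabla h)+(p-\nabla h)\cdot DF(\nabla h)\le F(p),
$$
with equality at $x_0$. The argument for \eqref{sign} now gives $(-\nabla h,1)\cdot\partial_yX\ge0$ on $\Sigma$. As in \eqref{chain}, this quantity equals $\dv_{x,y}X-\kappa_F$. Hence $\Hc(\kappa_F)\le\dv_{x,y}X$ in $\overline\Omega$. It follows that \eqref{Jlimit} and \eqref{energy} hold with $\kappa_F$ in place of $\kappa$ and $\int_{\T^d}F(\nabla h)\dx$ in place of $A(h)$.
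\end{proof}

\end{document}
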